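# Vacuum forces blow-up in degenerate parabolic models of turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fanelli and Granero-Belinchón proved finite-time blow-up for a degenerate parabolic system from turbulence theory, in one dimension, for special exponents and symmetric data. We prove that every regular solution breaks down if its energy variable vanishes somewhere but not everywhere. This holds in every dimension and for all positive exponents, and the lifespan is bounded in terms of the initial mass alone. In one dimension we also prove local well-posedness for all positive exponents. In a range containing the Prandtl and Kolmogorov exponents, we show that the blow-up condition is also necessary and that singularities form only on the boundary of the vacuum. Finally, we prove blow-up for Kolmogorov's incompressible two-equation model in dimensions $d\ge2$, with a sharp condition on its damping constant.

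## 1. Introduction

Let $\alpha,\beta,\kappa>0$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$; the period is immaterial by scaling. We study Mielke's system [M]

$$
v_t=\operatorname{div}(\omega^\alpha\nabla v),\qquad 
\omega_t=\kappa\operatorname{div}(\omega^\beta\nabla\omega)+\omega^\alpha|\nabla v|^2,\qquad \omega\ge0. \tag{S}
$$

For $\alpha=\beta=\frac12$ it is a reduction of Prandtl's model. For $\alpha=\beta=1$ it is a reduction of Kolmogorov's model

$$
\begin{aligned}
&u_t+u\cdot\nabla u+\nabla\pi=\nu_0\operatorname{div}\big(\tfrac k\theta\,\mathbb Du\big),\qquad \operatorname{div}u=0,\\
&\theta_t+u\cdot\nabla\theta=\alpha_1\operatorname{div}\big(\tfrac k\theta\nabla\theta\big)-\alpha_2\theta^2,\\
&k_t+u\cdot\nabla k=\alpha_3\operatorname{div}\big(\tfrac k\theta\nabla k\big)-k\theta+\alpha_4\tfrac k\theta|\mathbb Du|^2 .
\end{aligned}\tag{K}
$$

Here $\mathbb Du$ is the symmetric gradient and all constants are positive.

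### Previous results

The strongest blow-up result for (S) that I know is due to Fanelli and Granero-Belinchón [FG2, Theorem 3.1]. They take $d=1$ and $H^5$ data with $v_0$ odd, $\omega_0$ even and $\omega_0(0)=0<\omega_0''(0)$. They assume either

- $\beta=1$ and $\alpha\in\{1\}\cup[2,\infty)$, or
- $\alpha=1$, $\beta\in\{2\}\cup[3,\infty)$ and $v_0'(0)\ge\sqrt{2\omega_0''(0)}$.

They conclude that $\omega_{xx}(t,0)\to+\infty$ in finite time, unless the solution blows up earlier elsewhere. They also prove local well-posedness for $(v_0,\sqrt{\omega_0})\in H^m(\mathbb T)$, $m\ge2$, when $\alpha,\beta\in\{1,\frac32,\dots,\frac m2\}\cup[\frac{m+1}2,\infty)$, and leave the other exponents open.

For (K), blow-up was proved for a compressible one-dimensional reduction in [FG1]. Cuvillier, Fanelli and Salguero [CFS] proved local well-posedness for $d\ge2$ and data

$$
u_0,\ \theta_0,\ \sqrt{k_0}\in H^s(\mathbb T^d),\quad s>1+\tfrac d2,\qquad \operatorname{div}u_0=0,\qquad\theta_0>0. \tag{1.1}
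$$

Their solutions are continuous and satisfy $u,\theta,\sqrt k\in L^\infty_tH^s$ and $\theta>0$. The existence time is bounded below in terms of the $H^s$ norms and the positive upper and lower bounds of $\theta_0$. They leave open whether the blow-up results of [FG1, FG2] extend to higher dimensions.

For constant $v$, (S) is the porous medium equation, for which loss of regularity and finiteness of waiting times are classical [V].

### New results

Set
$$
\mu=\min(\alpha,\beta),\qquad \nu=\tfrac12(1-\alpha)_+,\qquad \eta=\omega^{\mu/2},
$$
$$
M(v,\omega)=\|\eta\|_\infty+\|\nabla\eta\|_\infty+\|\omega^{-\nu}\nabla v\|_\infty .
$$
The last term is the least $G$ such that $|\nabla v|\le G\omega^\nu$ a.e. For $\alpha\ge1$ it is just $\|\nabla v\|_\infty$.

A **regular solution** on $[0,T]$ is a continuous distributional solution of (S) with $\sup_tM<\infty$. Here $\omega^\beta\nabla\omega$ means $\nabla\omega^{\beta+1}/(\beta+1)$. A solution is regular on $[0,T)$ if it is regular on compact subintervals.

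A nonnegative $W^{2,\infty}$ function has a Lipschitz square root (Glaeser's inequality). So for $\alpha,\beta\ge1$ every solution bounded in $W^{1,\infty}\times W^{2,\infty}$ is regular, as are the solutions of (S) constructed in [FG2].

Write $Z=\{\omega_0=0\}$ for the vacuum and $P=\mathbb T^d\setminus Z$.

**Theorem 1 (universal breakdown).** Let $d\ge1$ and $\alpha,\beta,\kappa>0$. If a regular solution with $\emptyset\ne Z\ne\mathbb T^d$ exists on $[0,T]$, then
$$
T\le \frac{C(d,\beta)}{\kappa}\Big(\int_{\mathbb T^d}\omega_0\Big)^{-\beta}.
$$

**Theorem 2 (well-posedness, and what blows up).** Let $\alpha,\beta,\kappa>0$, and assume $d=1$ or $\alpha\ge\beta$. Every datum with $M(v_0,\omega_0)<\infty$ has a unique maximal regular solution on an interval $[0,T^*)$, $T^*>0$. It is smooth on $(0,T^*)\times P$. If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|\nabla\eta(t)\|_\infty=\infty$, and there are $t_n\uparrow T^*$ and $x_n\in P$ with
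$$
\lambda_{\max}\big(D^2(\omega^\mu)(t_n,x_n)\big)\to+\infty. \tag{1.2}
$$

**Theorem 3 (classification in one dimension).** Let $d=1$ and $\alpha<\beta+2$. Then $\omega$ is bounded on $[0,T^*)\times\mathbb T$, and
$$
T^*<\infty\quad\Longleftrightarrow\quad\emptyset\ne Z\ne\mathbb T .
$$
If $T^*<\infty$, the solution extends smoothly to $(0,T^*]\times P$, and every limit point of a sequence $x_n$ as in (1.2) lies in $\partial Z$. The same holds for all $\alpha,\beta>0$ if $\int|v_0'|$ is small in terms of $\alpha,\beta,\kappa$ and $\max\omega_0$.

**Theorem 4 (Kolmogorov's model).** Let $d\ge2$. Take data (1.1) such that $k_0\not\equiv0$ has a zero, and put $\theta^*=\max\theta_0$. The lifespan $T^*$ of the $H^s$ solution of (K) satisfies
$$
\frac{\alpha_3}{\theta^*}\Big(\int k_0\Big)\int_0^{T^*}(1+\alpha_2\theta^*t)^{1-1/\alpha_2}\,dt\le C(d). \tag{1.3}
$$
If $\alpha_2\ge\frac12$, which includes Kolmogorov's value $7/11$, then $T^*<\infty$ and $\|(u,\theta,\sqrt k)\|_{H^s}$ is unbounded on $[0,T^*)$. If $\alpha_2<\frac12$, every such $k_0$ gives a global solution for suitable $u_0,\theta_0$.

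**Comparison with [FG2].** In all cases of [FG2, Theorem 3.1] one has $\mu=1$. Theorems 1 and 2 then give $\omega_{xx}(t_n,x_n)\to+\infty$ unconditionally. No symmetry and no assumption on $\omega_0''(0)$ or $v_0'(0)$ is needed. If $Z=\{0\}$ and $\alpha<\beta+2$, then also $x_n\to0$.

The clause "unless it blows up earlier" in [FG2] cannot simply be deleted. For $v_0=0$ and $\beta=1$, the time found there is $1/(3\kappa\omega_0''(0))$. At fixed mass this can exceed the bound of Theorem 1.

**Scope.** I do not prove existence when $d\ge2$ and $\alpha<\beta$. I do not prove Theorem 3 for large data with $\alpha\ge\beta+2$. The compressible convective variant in [FG2, Section 4] is not treated. Theorem 4 does not assert that $u$ itself becomes singular.

We use the De Giorgi–Nash and Schauder estimates in their textbook forms [L]. Functions on $\mathbb T^d$ are identified with periodic functions on $\mathbb R^d$, and $\rho_r$ is a standard mollifier supported in $B_r$.

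## 2. Proofs of Theorems 1 and 4

Both theorems come from a conflict between two facts. A regular solution preserves its vacuum, while diffusion fills the vacuum in a time that does not depend on any divergence-free drift.

**Proposition 5.** Let $f\ge0$ be continuous on $[0,T]\times\mathbb T^d$, with $f^{\beta/2}$ Lipschitz in $x$ with constant $L>0$. Suppose that, in distributions,
$$
f_t+\operatorname{div}(uf)=\operatorname{div}(Af^\beta\nabla f)+gf. \tag{2.1}
$$
Assume that $u$ is continuous, uniformly Lipschitz in $x$ and divergence free. Assume that $A,g$ are bounded, $g\ge0$, and $A\ge A_*(t)>0$ with $A_*$ continuous.

1. Along every trajectory $X$ of $u$,
$$N^{-1}f(0,X(0))\le f(t,X(t))\le Nf(0,X(0)).$$
The constant $N$ depends only on $d,\beta$ and upper bounds for $T,L,A,g,|\nabla u|$.
2. Let $m_0=\int f(0)$. If $m_0^\beta\int_0^TA_*\ge C(d,\beta)$, then $f(T,\cdot)\ge m_0/8$.

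*Proof of 1.* In the open set $\{f>0\}$ the gradient of $f$ is locally bounded, so the chain rule for weak solutions applies. There $w=f^{\beta/2}$ satisfies
$$
w_t+u\cdot\nabla w=\operatorname{div}(Aw^2\nabla w)+\big(\tfrac2\beta-1\big)Aw|\nabla w|^2+\tfrac\beta2gw. \tag{2.2}
$$

Let $W(t)=w(t,X(t))$ and suppose $W(s)=W_0>0$. Put $r=W_0/(8L)$. Let $J$ be the component of $\{t:W_0/2<W(t)<2W_0\}$ containing $s$. For $t\in J$ we have $W_0/4\le w\le3W_0$ on $B_r(X(t))$.

The average $\widetilde W(t)=\int\rho_r(x-X(t))\,w(t,x)\,dx$ satisfies $|\widetilde W-W|\le W_0/8$. By (2.2), on $J$,
$$
|\widetilde W'|\le C\big(r+W_0^2/r+W_0\big)\le C_1W_0,
$$
with $C_1$ independent of $W_0$. Hence $|W(t)-W_0|\le(\frac14+C_1|t-s|)W_0$ on $J$. It follows that $J$ contains every $t\in[0,T]$ with $|t-s|\le1/(8C_1)$. Iterating forwards and backwards in time proves the claim.

*Proof of 2.* Divide $f$ by $m_0$ and use $m_0^\beta\int_0^tA_*$ as the time variable. We may then assume $m_0=1$ and $A\ge1$. Put
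$$m(t,\lambda)=\int\min(f(t,x),\lambda)\,dx.$$

For $0<\lambda<\lambda'$ let $\Phi(y)=\int_\lambda^{\lambda'}\min(y,l)\,dl$. Then $\Phi'\ge0$ and $\Phi''=-1_{(\lambda,\lambda')}$. Since $\Phi(f)$ is a multiple of $f$ plus a function supported in $\{f\ge\lambda\}$, we may test (2.1) with $\Phi'(f)$. The drift term vanishes, and for $s<t$ we get
$$
\lambda^\beta\int_s^t\!\!\int_{\{\lambda<f<\lambda'\}}|\nabla f|^2\le\int_\lambda^{\lambda'}\big(m(t,l)-m(s,l)\big)\,dl .
$$
In particular $m$ is nondecreasing in $t$.

Fix $q=q(d)>2$ with $H^1(\mathbb T^d)\subset L^q$. Apply the Sobolev–Poincaré inequality to $f$ truncated at the levels $\lambda,\lambda'$. We find $\tau\in[s,t]$ with
$$
\min\big(|\{f(\tau)\le\lambda\}|,\,|\{f(\tau)\ge\lambda'\}|\big)^{2/q}
\le\frac{C\int_\lambda^{\lambda'}\big(m(t,l)-m(s,l)\big)\,dl}{\lambda^\beta(\lambda'-\lambda)^2(t-s)} . \tag{2.3}
$$
We use (2.3) in two iterations of De Giorgi type.

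*Step 1: $m(1,\Lambda)\ge\frac12$ for some $\Lambda=\Lambda(d,\beta)\ge2$.* Let $\lambda_j=2^j\Lambda$, $t_j=2^{-j\beta/2}$ and $y_j=m(t_j,\lambda_j)$. Suppose $y_0<\frac12$. Then $|\{f(\tau)>\Lambda/2\}|\le\frac12$ for all $\tau\le1$.

Apply (2.3) with the levels $\lambda_j/2,\lambda_j$ on $[t_{j+1},t_j]$. The minimum is the second measure, and it is at most $1$. So for some $\tau$ in that interval,
$$
\lambda_j|\{f(\tau)\ge\lambda_j\}|\le C\Lambda^{-\beta}2^{-j\beta/2}y_j .
$$
Therefore
$$
y_{j+1}\le m(\tau,2\lambda_j)\le m(\tau,\lambda_j)+\lambda_j|\{f(\tau)\ge\lambda_j\}|\le\big(1+C\Lambda^{-\beta}2^{-j\beta/2}\big)y_j .
$$
Thus $y_j\le\frac12e^{C\Lambda^{-\beta}}<1$ for all $j$, if $\Lambda$ is large. But $y_j\ge m(0,\lambda_j)=1$ for large $j$, a contradiction.

*Step 2: positivity.* For $t\ge1$, Step 1 gives $|\{f(t)\ge\frac14\}|\ge1/(4\Lambda)$. So if $s\ge1$ and $\lambda'\le\frac14$, the minimum in (2.3) is at least $|\{f(\tau)\le\lambda\}|/(4\Lambda)$.

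The function $E(t,\lambda)=\int(\lambda-f)_+=\lambda-m(t,\lambda)$ is nonincreasing in $t$. Also $m(t,l)-m(s,l)\le E(s,\lambda')$ for $l\le\lambda'$. Put
$$
l_n=\tfrac18(1+2^{-n}),\qquad s_n=1+S(1-2^{-n}),\qquad Y_n=E(s_n,l_n).
$$
By (2.3) with the levels $l_{n+1},l_n$ on $[s_n,s_{n+1}]$,
$$
Y_{n+1}\le E(\tau,l_{n+1})\le|\{f(\tau)\le l_{n+1}\}|\le C\,(4^nY_n/S)^{q/2}.
$$
Let $B=4^{q/(q-2)}$ and choose $S=S(d,\beta)$ with $CS^{-q/2}\le1/B$. Since $Y_0\le1$, induction gives $Y_n\le B^{-n}$. Hence $f\ge\frac18$ for $t\ge1+S$. ∎

For (S) we write from now on
$$
a=\omega^\alpha,\qquad b=\kappa\omega^\beta,\qquad g=\omega^{\alpha-1}|\nabla v|^2\,1_{\{\omega>0\}}.
$$
By the definition of $M$,
$$
|\nabla\sqrt a|+|\nabla\sqrt b|+|\nabla v|+g\le C(M). \tag{2.4}
$$

**Proof of Theorem 1.** Apply Proposition 5 with $f=\omega$, $u=0$ and $A=\kappa$. By part 1, $\omega(T)$ vanishes on $Z$. So the hypothesis of part 2 must fail. ∎

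**Proof of Theorem 4.** Let $\Theta(t)=\theta^*/(1+\alpha_2\theta^*t)$, which solves $\Theta'=-\alpha_2\Theta^2$. Testing the equation for $\theta-\Theta$ with $(\theta-\Theta)_+$ gives $\theta\le\Theta$. In the same way, $\theta$ lies above the solution of this ODE starting from $\min\theta_0$.

The function $f=k\exp\int_0^t\Theta=k(1+\alpha_2\theta^*t)^{1/\alpha_2}$ solves (2.1) with $\beta=1$ and
$$
g=\Theta-\theta+\frac{\alpha_4}{\theta}|\mathbb Du|^2\ge0,
$$
$$
A=\frac{\alpha_3}{\theta}(1+\alpha_2\theta^*t)^{-1/\alpha_2}\ge A_*(t):=\frac{\alpha_3}{\theta^*}(1+\alpha_2\theta^*t)^{1-1/\alpha_2}.
$$
Since $H^s\subset W^{1,\infty}$, Proposition 5 applies on $[0,T]$ for every $T<T^*$. By part 1, $f(T)$ has a zero. Part 2 then gives (1.3).

If $\alpha_2\ge\frac12$, then $\int_0^\infty A_*=\infty$, so $T^*<\infty$. On $[0,T^*)$ the function $\theta$ stays between positive constants. A bounded $H^s$ norm would therefore allow continuation by [CFS].

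Now let $\alpha_2<\frac12$. The local solution with data $(0,1,k_0)$ has $u=0$ by the energy identity, and $\theta=\Theta$ by the two comparisons above. Hence $f(t,x)=F(\int_0^tA_*,x)$, where
$$
F_\tau=\operatorname{div}(F\nabla F),\qquad F(0)=k_0,\qquad \sqrt F\in L^\infty(0,\tau_0;H^s)
$$
for some $\tau_0>0$. Reverse this substitution with $u=0$ and a large constant $\theta_0\equiv\theta^*$. Then
$$
\int_0^\infty A_*=\frac{\alpha_3}{(1-2\alpha_2)(\theta^*)^2}<\tau_0,
$$
so we obtain a global solution. ∎

## 3. Estimates for regular solutions

**Lemma 6.** Let $(v,\omega)$ be a weak solution of (S) with locally bounded gradients in a cylinder $(t_1,t_2)\times B$. Suppose $|v|\le K$ and $K^{-1}\le\omega\le K$. Then the solution is smooth. For $t_1'>t_1$ and $B'\Subset B$, each derivative is bounded on $(t_1',t_2)\times B'$ in terms of $K$, the parameters and the cylinders.

*Proof.* We use Campanato's method, as is customary for thermistor-type systems. Let $\gamma_0$ be a De Giorgi–Nash exponent valid for both coefficients $a$ and $b$, and fix $0<\gamma<\gamma_0$. Then $v$ is parabolically $\gamma$-Hölder. By Caccioppoli's inequality, $\int_{Q_r}|\nabla v|^2\le Cr^{d+2\gamma}$ on interior backward parabolic cylinders $Q_r$.

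The energy density $e=\omega+v^2/2$ satisfies
$$
e_t=\operatorname{div}\big(b\nabla e+(a-b)v\nabla v\big).
$$
On $Q_r$ write $e=e_1+e_2$, where $\partial_te_1=\operatorname{div}(b\nabla e_1)$ and $e_2$ vanishes on the parabolic boundary. The energy and Poincaré inequalities give $\int_{Q_r}e_2^2\le Cr^{d+2+2\gamma}$.

Let $\mathcal E(r)=\inf_c\int_{Q_r}|e-c|^2$. The De Giorgi–Nash estimate for $e_1$ yields
$$
\mathcal E(r')\le C(r'/r)^{d+2+2\gamma_0}\mathcal E(r)+Cr^{d+2+2\gamma}\qquad(r'\le r).
$$
Iteration gives $\mathcal E(r)\le Cr^{d+2+2\gamma}$. So $e$, and hence $\omega$, is Hölder continuous.

The divergence-form Schauder estimate now gives Hölder bounds for $\nabla v$, and then for $\nabla\omega$. The usual Schauder bootstrap finishes the proof. ∎

Smooth data with $\omega_0>0$ have a local smooth solution, because (S) is then uniformly parabolic with diagonal principal part [A]. The maximum principle gives $\omega\ge\min\omega_0$ and $|v|\le\max|v_0|$. By Lemma 6, this solution continues as long as $\omega$ stays bounded.

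**Lemma 7.** A regular solution on $[0,T]$ has the following properties.

(a) $N^{-1}\omega_0\le\omega\le N\omega_0$, with $N$ controlled by $T$ and $\sup_tM$. The solution is smooth on $(0,T]\times P$, and $v=v_0$ on $Z$.

(b) With $\bar v_0=\int v_0$,
$$
|v|\le\max|v_0|,\qquad \int_0^T\!\!\int a|\nabla v|^2\le\tfrac12\|v_0-\bar v_0\|_2^2,\qquad \int\omega(t)\le\int\omega_0+\tfrac12\|v_0\|_2^2 .
$$

(c) Let $w=\omega^{\beta/2}$, and suppose $\|\nabla w(s)\|_\infty\le L$ with $L>0$. Then for $t\ge s$,
$$
w(t,x)\ge\tfrac13e^{-\kappa\lambda_1L^2(t-s)}w(s,x),
$$
where $\lambda_1$ is the first Dirichlet eigenvalue of the unit ball.

*Proof.* (a) The first two claims follow from Proposition 5 and Lemma 6. If $x_0\in Z$, then $|a\nabla v|\le Cr^2$ on $B_r(x_0)$. Test the first equation with $\rho_r(x-x_0)$ and let $r\to0$.

(b) Test the first equation with $(\pm v-\max|v_0|)_+$ and with $v-\bar v_0$. Test the second with $1$.

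(c) Let $W_0=w(s,x_0)>0$, $r=W_0/(2L)$ and $B=B_r(x_0)\subset\mathbb R^d$. Then $w(s)\ge W_0/2$ on $\bar B$, so $w>0$ on $\bar B$ at all times. By (2.2), $w_t\ge\kappa w^2\Delta w$ there.

Let $\psi$ be the first Dirichlet eigenfunction of $B$, with $\psi(x_0)=\max\psi=1$. Put $\underline w=\frac13W_0e^{-\kappa\lambda_1L^2(t-s)}\psi$. A first contact point of $w$ and $\underline w$ would be interior, and at it
$$
-\kappa\lambda_1L^2\underline w=\underline w_t\ge w_t\ge\kappa w^2\Delta\underline w\ge-\tfrac49\kappa\lambda_1L^2\underline w .
$$
This is impossible, so $w>\underline w$. ∎

We will use cutoffs $\chi_\varepsilon\in C_c^\infty(P)$ with values in $[0,1]$, equal to $1$ where $\operatorname{dist}(x,Z)\ge\varepsilon$, and with $|\nabla^j\chi_\varepsilon|\le C\varepsilon^{-j}$ for $j=1,2$. If $Z=\emptyset$, take $\chi_\varepsilon=1$. Their derivatives are supported in $P_\varepsilon=\{0<\operatorname{dist}(x,Z)\le\varepsilon\}$. By (2.4) and Lemma 7(a),
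$$
a+b\le C\varepsilon^2\ \text{ on }P_\varepsilon,\qquad |P_\varepsilon|\to0. \tag{3.1}
$$

The next two lemmas concern linear equations with diffusivity $\ell^2$, where
$$
|\nabla\ell|\le L,\qquad \ell(s,x)\le N\ell(t,x)\quad\text{for }s\le t, \tag{3.2}
$$
and $L,N\ge1$. Their constants do not depend on $\inf\ell$.

**Lemma 8.** Let $T\le1$, and let $\ell>0$ be smooth on $[0,T]\times\mathbb T^d$ and satisfy (3.2). If $U,f_1,f_2$ are smooth and $U_t-\ell^2\Delta U=\ell f_1+f_2$, then
$$
\|\nabla U(t)\|_\infty\le e^{dL^2t}\|\nabla U(0)\|_\infty+C(d,L,N)\int_0^t\Big(\frac{\|f_1(s)\|_\infty}{\sqrt{t-s}}+\|\nabla f_2(s)\|_\infty\Big)ds .
$$

*Proof.* We use Bernstein's method. Let $\mathcal L=\partial_t-\ell^2\Delta$. If $\mathcal LU=0$ on $[s,T]$, then
$$
\mathcal L|\nabla U|^2=-2\ell^2|D^2U|^2+4\ell\,\Delta U\,\nabla\ell\cdot\nabla U\le2dL^2|\nabla U|^2 .
$$
Hence $\|\nabla U(t)\|_\infty\le e^{dL^2(t-s)}\|\nabla U(s)\|_\infty$. By Duhamel's formula, it remains to show that $\mathcal LU=0$ and $|U(s)|\le\ell(s)$ imply $|\nabla U(t)|\le C(t-s)^{-1/2}$.

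Let $\mathcal Lh=0$ with $h(s)=\ell(s)$. Then $h>0$, $|U|\le h$ and $|\nabla h|\le L_1:=Le^{dL^2}$.

We claim that $h\le C\ell$. Fix $(t_0,x_0)$ and put $\psi(x)=(\ell(t_0,x_0)^2+L^2|x-x_0|^2)^{1/2}$ on $\mathbb R^d$. For $t\le t_0$ we have $\ell\le2N\psi$. Also $\Delta\psi\le dL^2/\psi$. So $2Ne^{4dN^2L^2(t-s)}\psi$ is a supersolution on $[s,t_0]\times\mathbb R^d$. It dominates $h$ at $t=s$ and for large $|x|$, and therefore at $(t_0,x_0)$. This proves the claim.

Now let $z=U/h$ and $\xi=h\nabla z=\nabla U-z\nabla h$. Then $|z|\le1$ and
$$
\mathcal L(z^2)=\frac{\ell^2}{h^2}\big(4z\,\nabla h\cdot\xi-2|\xi|^2\big).
$$
Where $|\nabla U|\ge5L_1$ we have $|\xi|\ge\frac45|\nabla U|\ge4L_1$. At such points $\mathcal L(z^2)\le-c|\nabla U|^2$, with $c=c(d,L,N)>0$, and so
$$
H=(t-s)e^{-2dL^2(t-s)}|\nabla U|^2+2z^2/c
$$
satisfies $\mathcal LH<0$. The maximum of $H$ is therefore attained at $t=s$ or where $|\nabla U|<5L_1$. Thus $H\le C$. ∎

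**Lemma 9.** Let $\ell$ be continuous on $[0,T]\times\mathbb T^d$ and satisfy (3.2) and $0\le\ell\le L$. Let $v$ be a continuous solution of $v_t=\operatorname{div}(\ell^2\nabla v)$, uniformly Lipschitz in $x$. For $p\ge0$ put $G(t)=\|\ell(t)^{-p}\nabla v(t)\|_\infty$. Then
$$
G(t)\le C_0G(0)\qquad\text{for }t\le\min(T,\tau).
$$
Here $\tau=\tau(d,p,N,L)>0$, while $C_0=C_0(d,p,N)$ does not depend on $L$.

*Proof.* We may assume $T\le\tau\le1/(dL^2)$. Suppose first that $\ell>0$ and $v$ are smooth, and let $G^*=\max_{[0,T]}G$.

Fix $(t_0,x_0)$. Put $\ell_0=\ell(t_0,x_0)$ and $r=\ell_0/(4L)\le\frac14$. On $[0,t_0]\times B_r(x_0)$,
$$
\ell\le2N\ell_0,\qquad|\nabla v|\le\Gamma:=G^*(2N\ell_0)^p .
$$
Let $\chi$ be a standard cutoff in $B_r(x_0)$, equal to $1$ on $B_{r/2}(x_0)$, and let $c(t)=\int\chi v/\int\chi$. The equation gives $|c'|\le Cr\Gamma$. Hence $|v-c(0)|\le Cr\Gamma$ on this cylinder.

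The function $U=\chi\,(v-c(0))$ satisfies $U_t-\ell^2\Delta U=\ell f_1$, where
$$
f_1=2\chi\nabla\ell\cdot\nabla v-2\ell\nabla\chi\cdot\nabla v-\ell\,(v-c(0))\Delta\chi,\qquad |f_1|\le C\Gamma .
$$
Moreover $\|\nabla U(0)\|_\infty\le C(d)G(0)(2N\ell_0)^p$. Apply Lemma 8, divide by $\ell_0^p$, and take the supremum over $(t_0,x_0)$:
$$
G^*\le(2N)^p\big(C(d)G(0)+C(d,L,N)\sqrt\tau\,G^*\big).
$$
For small $\tau$ the last term is absorbed.

In the general case, extend $\ell$ constantly in time outside $[0,T]$ and mollify it at scale $\varepsilon$. Add a positive constant tending to $0$, chosen so that the result satisfies $\ell_\varepsilon(0,x)\ge\sup_{B_\varepsilon(x)}\ell(0,\cdot)$. The hypotheses hold for $\ell_\varepsilon$ with constants $N$ and $L+1$.

The corresponding solutions $v_\varepsilon$ with data $v(0)*\rho_\varepsilon$ satisfy $|\nabla v_\varepsilon|\le C_0G(0)\ell_\varepsilon^p$. Since both gradients are bounded, the energy estimate gives
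$$\|v_\varepsilon(t)-v(t)\|_2^2\le C\|\ell_\varepsilon^2-\ell^2\|_\infty\to0.$$
The gradient bound passes to the limit. ∎

## 4. Proof of Theorem 2

**Step 1: an a priori estimate.** Consider a smooth solution with $\omega>0$ and $M(0)\le M_0$. Suppose that $M\le R$ on $[0,T]$, where $R\ge M_0+1$. Constants $C_R$ depend only on $R$ and the parameters.

If $T\le1$ is small in terms of $R$, Lemma 7(c) gives $\omega(s,x)\le4^{2/\beta}\omega(t,x)$ for $s\le t$. So $\sqrt a$ and $\sqrt b$ satisfy (3.2) with $N$ independent of $R$. After reducing $T$ further, Lemma 9 with $\ell=\sqrt a$ and $p=2\nu/\alpha$ gives
$$
\|\omega^{-\nu}\nabla v\|_\infty\le C_0M_0,
$$
where $C_0$ is independent of $R$.

The equation for $\eta$ is
$$
\eta_t-b\Delta\eta=\Big(\frac{2(\beta+1)}\mu-1\Big)\frac{b|\nabla\eta|^2}{\eta}+F,\qquad F=\frac\mu2\,g\,\eta .
$$
Since $\sqrt b\le C_R\eta$, the first term on the right is at most $C_R\sqrt b$. If $\alpha\ge\beta$, then also $|F|\le C_R\sqrt b$. If $\alpha<\beta$ and $d=1$, we show in Step 2 that
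$$
|F_x|\le C_R\,t^{-1/2}. \tag{4.1}
$$
In both cases Lemma 8 with $\ell=\sqrt b$ gives $\|\nabla\eta(t)\|_\infty\le M_0+C_R\sqrt t$. The maximum principle gives $\|\eta(t)\|_\infty\le M_0+C_Rt$. Therefore
$$
M(t)\le(C_0+2)M_0+C_R\sqrt t .
$$
Choose $R=(C_0+2)M_0+1$. By a continuity argument and the remark after Lemma 6, the solution exists and satisfies $M\le R$ on an interval $[0,T_0]$, with $T_0=T_0(M_0)>0$.

**Step 2: proof of (4.1).** We use the interior $W^{2,1}_4$ estimate for coefficients measurable in $t$ and Lipschitz in $x$ [K], together with the parabolic Sobolev embedding. In scaled form it reads as follows. Let $Q=(t_0-\tau,t_0)\times(y-r,y+r)$, and let $Q'$ be the cylinder with $\tau$ and $r$ halved. Suppose $U_t-\mathsf aU_{xx}=H$ in $Q$, with $\mathsf a\asymp r^2/\tau$ and $|\mathsf a_x|\le C\mathsf a/r$. Then
$$
r|U_x(t_0,y)|+\tau\langle U_t\rangle_{Q'}\le C\sup_Q|U|+C\tau\langle H\rangle_Q, \tag{4.2}
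$$
where $\langle H\rangle_Q=(|Q|^{-1}\int_Q|H|^4)^{1/4}$.

In the present case $\eta=\sqrt a$. Let $\sigma=av_x$. Then $|\omega_x|\le C_R\,\omega/\eta$ and $|\sigma|\le C_R\,\eta\sqrt\omega$. Moreover
$$
|\omega_t-b\omega_{xx}|\le C_R\,\omega,\qquad \sigma_t-a\sigma_{xx}=\alpha\frac{\omega_t}{\omega}\,\sigma .
$$

Fix $(t_0,x_0)$ with $t_0>0$. Put $\omega_*=\omega_0(x_0)$ and $r=\omega_*^{\alpha/2}\sqrt{t_0}/(4R)$. By the Lipschitz bound on $\eta(0)$ and Lemma 7(a), $\omega\asymp\omega_*$ on $[0,t_0]\times(x_0-2r,x_0+2r)$. Since $\beta>\alpha$,
$$
r':=\min\big(r,\omega_*^{\beta/2}\sqrt{t_0}\big)\asymp\omega_*^{\beta/2}\sqrt{t_0}.
$$

Apply (4.2) to $\omega$, with $\tau=t_0$, radius $r'$ and centres $y\in[x_0-r,x_0+r]$. Summing over a covering by $O(r/r')$ such cylinders gives
$$
t_0\langle\omega_t/\omega\rangle_{Q_*}\le C_R,\qquad Q_*=(t_0/2,t_0)\times(x_0-r,x_0+r).
$$
Now apply (4.2) to $\sigma$ on $Q_*$. This gives $r|\sigma_x(t_0,x_0)|\le C_R\omega_*^{(\alpha+1)/2}$, that is, $|\sigma_x|\le C_R\sqrt{\omega/t}$. Since $F=\frac\alpha2\sigma^2/(\eta\omega)$,
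$$
|F_x|\le C_R\Big(\frac{|\sigma||\sigma_x|}{\eta\omega}+\frac{\sigma^2}{\eta^2\omega}\Big)\le C_R\,t^{-1/2}.
$$

**Step 3: existence.** Let $M_0=M(v_0,\omega_0)+1$, and take
$$
v_0^\varepsilon=v_0*\rho_\varepsilon,\qquad\eta_0^\varepsilon=\eta_0*\rho_\varepsilon+2M_0\varepsilon .
$$
Then $\eta_0^\varepsilon(x)>\sup_{B_\varepsilon(x)}\eta_0$. So these data are smooth, have no vacuum, and satisfy $M\le M_0$ for small $\varepsilon$. By Step 1, their solutions satisfy $M\le R$ on $[0,T_0]$.

The pairs $(v^\varepsilon,\omega^\varepsilon)$ are bounded and equicontinuous in $x$, and their time derivatives are bounded in $W^{-1,\infty}$. A subsequence therefore converges uniformly, and the limit satisfies $M\le R$.

By Lemma 6 the convergence is smooth where $t>0$ and $\omega>0$. Where $\omega=0$, the fluxes and the source tend to zero by (2.4). Dominated convergence shows that the limit is a regular solution.

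**Step 4: uniqueness.** As in [FG1], we estimate $(v,\sqrt\omega)$ in $L^2$. Two regular solutions with the same data agree on $Z$ and satisfy $\omega_1\asymp\omega_2$, by Lemma 7(a). In $P$, each $\zeta=\sqrt\omega$ satisfies
$$
\zeta_t=\operatorname{div}(b\nabla\zeta)+\frac{b|\nabla\zeta|^2}{\zeta}+\frac{a|\nabla v|^2}{2\zeta},\qquad \sqrt b\,|\nabla\zeta|+\sqrt a\,|\nabla v|\le C\zeta .
$$

Let $\delta v=v_1-v_2$ and $\delta\zeta=\zeta_1-\zeta_2$. For each real $p$ we have $|\zeta_1^p-\zeta_2^p|\le C\zeta_1^{p-1}|\delta\zeta|$. Hence
$$
\delta v_t=\operatorname{div}(a_1\nabla\delta v+R_1),\qquad \delta\zeta_t=\operatorname{div}(b_1\nabla\delta\zeta+R_2)+R_3,
$$
where
$$
|R_1|\le C\sqrt{a_1}\,|\delta\zeta|,\qquad|R_2|\le C\sqrt{b_1}\,|\delta\zeta|,
$$
$$
|R_3|\le C\big(|\delta\zeta|+\sqrt{b_1}\,|\nabla\delta\zeta|+\sqrt{a_1}\,|\nabla\delta v|\big).
$$

Test with $\chi_\varepsilon\delta v$ and $\chi_\varepsilon\delta\zeta$. Both fluxes are $O(\varepsilon)$ on $P_\varepsilon$ by (3.1). Young's inequality gives
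$$
\frac d{dt}\int\chi_\varepsilon\big(|\delta v|^2+|\delta\zeta|^2\big)\le C\int\chi_\varepsilon|\delta\zeta|^2+C|P_\varepsilon| .
$$
Gronwall's lemma and $\varepsilon\to0$ prove uniqueness. Together with Step 3, this defines the maximal solution.

**Step 5: the blow-up criterion.** Suppose that $T^*<\infty$ and that $\|\nabla\eta\|_\infty$ is bounded on $[0,T^*)$. The mass bound in Lemma 7(b) shows that $\eta$ is bounded. So $\sqrt a$ and $\sqrt b$ are bounded and uniformly Lipschitz.

By Lemma 7(c), $\ell=\sqrt a$ satisfies (3.2) on all of $[0,T^*)$. Finitely many applications of Lemma 9 bound $\|\omega^{-\nu}\nabla v\|_\infty$. Thus $M$ is bounded, and Step 3 continues the solution beyond $T^*$. This contradiction proves $\limsup_{t\uparrow T^*}\|\nabla\eta\|_\infty=\infty$.

Finally fix $t\in(0,T^*)$ and let $\Pi=\eta^2=\omega^\mu$. Then $\Pi\in C^1$ and $\nabla\Pi=0$ on $Z$. Suppose $D^2\Pi\le\Lambda I$ in $P$, with $\Lambda>0$. Along any segment, the directional derivative of $\Pi$ increases by at most $\Lambda$ times the length. If the segment meets $Z$, this follows by splitting it at its first and last points in $Z$. Hence
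$$
0\le\Pi(x+y)\le\Pi(x)+\nabla\Pi(x)\cdot y+\tfrac\Lambda2|y|^2 .
$$
Minimising over $y$ gives Glaeser's inequality $|\nabla\eta|^2\le\Lambda/2$. Since $\nabla\eta$ is unbounded as $t\uparrow T^*$, (1.2) follows. ∎

## 5. Proof of Theorem 3

Let $d=1$, $V=\int|v_0'|$ and $D(t)=\int av_x^2\,dx$. Lemma 7(b) gives $\int D\,dt\le V^2/2$. To bound $\omega$ we need to integrate $D$ against the singular weight $(T-t)^{-1/2}$. We do so with a two-point functional, in the spirit of Glimm's interaction potential and its viscous versions [BB].

**Lemma 10.** If a regular solution satisfies $a\le\bar a$ on $[0,T]\times\mathbb T$, with $\bar a>0$, then
$$
\int_0^T\frac{D(t)}{\sqrt{T-t}}\,dt\le C\sqrt{\bar a}\;V^2,
$$
where $C$ is an absolute constant.

*Proof.* Let $\xi=|v_x|1_P$, a bounded function. In $P$ we have $(v_x)_t=(av_x)_{xx}$, so Kato's inequality gives
$$
\xi_t\le(a\xi)_{xx} \tag{5.1}
$$
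there. By (3.1), $a(|\chi_\varepsilon'|+|\chi_\varepsilon''|)\le C1_{P_\varepsilon}$. Inserting $\chi_\varepsilon$ into the test functions shows that (5.1) holds in distributions on $(0,T)\times\mathbb T$. In particular $\int\xi(t)$ is nonincreasing.

Locally in $P$, the equation for $v$ is uniformly parabolic up to $t=0$, with a coefficient Lipschitz in $x$ and with $H^1$ data. Linear $L^2$ theory gives $v\in C([0,T];H^1_{\rm loc}(P))$. Since $\xi$ is bounded, it follows that $\int\xi(t)\le V$.

Let
$$
\phi(s,z)=1-\frac4\pi\sum_{n\ge1\text{ odd}}\frac1n\,e^{-n^2\pi^2s}\sin(n\pi z),\qquad 0\le z\le1 .
$$
This solves the heat equation with boundary values $1$ and initial value $0$. By the maximum principle, $0\le\phi\le1$ and $\phi_s\ge0$. Its periodic extension in $z$ is even and satisfies
$$
\phi_{zz}=\phi_s-J(s)\delta_0,\qquad J(s)=8\sum_{n\ge1\text{ odd}}e^{-n^2\pi^2s}.
$$
We have $J(s)\ge cs^{-1/2}$ for $0<s\le2$.

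Define
$$
I(t)=\iint\phi\big(2\bar a(T-t),x-y\big)\,\xi(t,x)\,\xi(t,y)\,dx\,dy\in[0,V^2].
$$
By (5.1), in distributions on $(0,T)$,
$$
I'\le\iint\big(a(t,x)+a(t,y)-2\bar a\big)\,\phi_s\,\xi(t,x)\,\xi(t,y)\,dx\,dy-2J\big(2\bar a(T-t)\big)D(t).
$$
To justify this, mollify (5.1) in $(t,x)$, perform the computation, and pass to the limit using the boundedness of $\xi$ and $a\xi$.

The double integral is nonpositive. Hence
$$
\int_0^TJ\big(2\bar a(T-t)\big)D(t)\,dt\le V^2/2 .
$$
This gives the claimed bound over the times with $T-t\le1/\bar a$. For the remaining times, use $(T-t)^{-1/2}\le\sqrt{\bar a}$ and $\int D\le V^2/2$. ∎

**Boundedness of $\omega$.** If $Z=\mathbb T$, the solution is the stationary pair $(v_0,0)$ and $T^*=\infty$. So let $K_0=\max\omega_0>0$.

Let $T<T^*$ and $K=\max_{[0,T]\times\mathbb T}\omega$, and suppose $K\ge2K_0$. After decreasing $T$, we may assume the maximum is attained at time $T$. The function $z=(\omega-K/2)_+$ vanishes at $t=0$ and satisfies, weakly,
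$$
z_t-(\tilde b\,z_x)_x\le av_x^2,\qquad \tilde b=\kappa\max(\omega,K/2)^\beta\ge b_*:=\kappa(K/2)^\beta .
$$

By Nash's estimate [N], the evolution operator of $\partial_t-\partial_x\tilde b\,\partial_x$ on $\mathbb T$, from time $t$ to time $T$, maps $L^1$ to $L^\infty$ with norm at most
$$
C\big(1+(b_*(T-t))^{-1/2}\big).
$$
Here $C$ is absolute, because Nash's argument uses only the lower bound on the coefficient. Comparison, Duhamel's formula and Lemma 10 with $\bar a=K^\alpha$ give
$$
\frac K2\le C\int_0^TD(t)\big(1+(b_*(T-t))^{-1/2}\big)dt\le C(\beta,\kappa)\,V^2\big(1+K^{(\alpha-\beta)/2}\big). \tag{5.2}
$$

If $\alpha<\beta+2$, then (5.2) bounds $K$ independently of $T$. For arbitrary exponents, if $V$ is so small that (5.2) fails at $K=2K_0$, then $\omega<2K_0$ by continuity. In both cases $\omega$ is bounded on $[0,T^*)\times\mathbb T$.

**Conclusion.** If $\emptyset\ne Z\ne\mathbb T$, then $T^*<\infty$ by Theorem 1.

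Conversely, suppose $T^*<\infty$, so that $Z\ne\mathbb T$. Lemma 7(c) with $s=0$ gives a positive lower bound for $\omega$ on each compact subset of $P$, uniformly up to $T^*$. Both $v$ and $\omega$ are bounded. By Lemma 6, the solution extends smoothly to $(0,T^*]\times P$.

Theorem 2 provides a sequence $x_n\in P$ satisfying (1.2). No such sequence can accumulate in $P$. All its limit points therefore lie in $\bar P\cap Z=\partial Z$. In particular $Z\ne\emptyset$. ∎
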